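\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\C{\mathcal{C}}
\def\CEH{\mathcal{C}_{\mathrm{EH}}}

\title{Approximate Capacity of Gaussian Networks with Energy Harvesting Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gaussian networks in which every transmitter stores i.i.d.\ energy arrivals in a finite battery and observes only its own arrivals. We determine how much capacity such a network can lose relative to the same network under average power constraints. We first treat single-hop networks with $K$ transmitters, any number of receivers and any pattern of messages. The loss is at most $\frac12\log(5+\log K)+2.42$ bits per message, for all channel gains, battery sizes and arrival distributions. The best previous bound covered the multiple access channel and was linear in $K$. We then show that $K$ transmitters with a common message can lose $\frac12\log\log K-3$ bits. The worst-case loss is therefore $\frac12\log\log K+O(1)$, and no constant gap holds for all networks. Finally, for arbitrary multi-hop networks with $N$ nodes, we show that energy harvesting costs at most a factor $O(\log(N/\epsilon))$ in power and a fraction $\epsilon$ of the rate. The results apply even when the capacity under average power constraints is unknown.
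\end{abstract}

\section{Introduction}

Energy harvesting nodes are usually deployed in groups, so they interfere with each other, cooperate, and relay. Each node draws on a small battery whose level is random and is hidden from the other nodes. Network information theory, in contrast, has been developed almost entirely for nodes with an average power budget.

For a single link, the two models are known to be close. Ozel and Ulukus \cite{OU} showed that they have the same capacity when the battery is infinite. For a finite battery and Bernoulli arrivals, Dong, Farnia and \"Ozg\"ur \cite{DFO} showed that the capacities differ by at most $2.58$ bits. Their transmitter spends a constant fraction of its remaining energy in every slot, and the receiver's ignorance of the battery is paid for by the entropy of the missing information. Shaviv, Nguyen and \"Ozg\"ur \cite{SNO} obtained a gap of $3.85$ bits for all i.i.d.\ arrivals, and Shaviv and \"Ozg\"ur \cite{SO} extended the constant fraction policy to such arrivals.

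Does this equivalence survive in a network? Can a code designed for interference alignment, beamforming or relaying be run from finite batteries? How does the loss grow with the number of nodes?

The closest earlier work is that of Inan, Shaviv and \"Ozg\"ur \cite{ISO} on the $K$-user multiple access channel. When the receiver does not observe the arrivals, they approximate the capacity region within $2.85+K$ bits. The term $K$ pays for the entropy of $K$ power control processes, and they remove it from the sum rate when all users have identical arrivals and batteries. They leave open whether independent arrivals really incur such a penalty, and they pose the extension to other multi-user settings as a problem. Work on broadcast, interference and relay channels \cite{BU,TY,HZC} has mostly optimized a prescribed power-rate function, which is a different problem from finding the Shannon capacity.

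There are two obstacles to such an extension. The existing proofs compare an achievable rate with a capacity formula, and for most networks no formula is known. They also scale each symbol by a random amplitude. In a network this amounts to changing the channel gains, which can destroy the alignment or cancellation on which a code relies.

\subsection{Overview of Our Results}

We compare the two models code by code. For single-hop networks with $K$ transmitters, we show that the largest possible loss per message is
\begin{equation}\label{eq:headline}
\tfrac12\log\log K+O(1)\quad\text{bits}.
\end{equation}
The upper bound holds for every such network, including interference, X, broadcast and multiple access channels. It is below $4.75$ bits for up to a million transmitters. The matching lower bound comes from distributed beamforming. For multi-hop networks with $N$ nodes and arbitrary traffic, we show that a power margin of $O(\log(N/\epsilon))$ recovers a fraction $1-\epsilon$ of the classical capacity region.

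The main ingredient is the constant fraction policy of \cite{DFO}, put to a new use. We do not use it to set the amplitude of a symbol. A node sends each symbol of the classical codeword unchanged when it can afford to, and otherwise deletes the leading binary digits of the symbol. Because the node spends only a fraction of what remains, its battery decays no faster than geometrically. Hence only a few digits are deleted, however high the SNR. Slowing the policy by a factor $\lambda$ costs $\frac12\log\lambda+O(1)$ bits, and makes the entropy of the deleted digits exponentially small in $\lambda$. With $\lambda$ of order $\log K$, the digits of all transmitters together have entropy less than one bit per slot. This gives the upper bound in \eqref{eq:headline}.

Several other tools are borrowed. Charging side information by its entropy follows \cite{Jafar,DFO}, and Anand and Kumar \cite{AK} used a genie of bounded entropy to move codes between network models. Mixing symbols by an orthogonal transform, followed by an outer code, was used by Shomorony and Avestimehr \cite{SA} to show that Gaussian noise is the worst case for networks. Deleting leading digits is a modulo operation, as in Tomlinson's precoder \cite{Tom}. Our multi-hop scheme uses the stacking and channel emulation viewpoint of Koetter, Effros and M\'edard \cite{KEM}, and channel simulation by rejection sampling as in \cite{HJMR}.

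\section{System Model}

Logarithms are to base $2$. We consider $N\ge2$ full-duplex nodes with fixed real channel gains. At time $t$, node $k$ receives
\begin{equation}
Y_k(t)=\sum_{j\ne k}h_{kj}X_j(t)+Z_k(t),
\end{equation}
where the $Z_k(t)$ are i.i.d.\ $\mathcal N(0,1)$. There are finitely many independent uniform messages, with rates $\mathbf R=(R_i)$. Each message is given to some nonempty set of nodes and is requested by some nonempty set of other nodes.

Node $j$ has a battery of size $\bar B_j<\infty$, initially empty, and harvests $E_j(t)\ge0$ at time $t$. Its inputs must always satisfy
\begin{equation}\label{eq:battery}
\begin{split}
X_j(t)^2&\le B_j(t),\\
B_j(t+1)&=\min\{B_j(t)-X_j(t)^2+E_j(t+1),\bar B_j\}.
\end{split}
\end{equation}
The vectors $(E_1(t),\dots,E_N(t))$ are i.i.d.\ over time and independent of the messages and the noise. Their components may be arbitrarily dependent. We write
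\[
\mu_j=\E[\min\{E_j(t),\bar B_j\}],\qquad \boldsymbol\mu=(\mu_j),
\]
and assume $\mu_j>0$. The input $X_j(t)$ is a function of the messages of node $j$, its past outputs, and its own arrivals up to time $t$. No node observes the arrivals of another.

The capacity region $\CEH$ is the closure of the set of rate vectors achievable with vanishing average error probability. The \emph{classical} region $\C(\mathbf P)$ is defined in the same way, with \eqref{eq:battery} replaced by $\sum_{t\le n}X_j(t)^2\le nP_j$ for codes of length $n$. We use private and shared randomness freely, since it can be fixed to its best value without enlarging the error probability.

A network is \emph{single-hop} if it consists of $K$ transmitters, which have no channel outputs, and any number of receivers, which have no inputs, batteries or messages. A message may be known to several transmitters and requested by several receivers.

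\section{Main Result}

Define
\[
\Gamma_K=\tfrac12\log(5+\log K)+2.42 .
\]

\begin{thm}[Main Result]\label{thm:main}
Every single-hop network with $K$ transmitters satisfies $\CEH\subseteq\C(\boldsymbol\mu)$ and
\[
(R_i)_i\in\C(\boldsymbol\mu)\ \Longrightarrow\ \big((R_i-\Gamma_K)^+\big)_i\in\CEH ,
\]
where $a^+=\max(a,0)$.
\end{thm}

Any approximation of a classical single-hop region thus carries over to energy harvesting. For example, the real two-user interference channel is known within half a bit \cite{ETW,EK}, so its energy harvesting version is now known within $4.22$ bits. For the multiple access channel, the loss is paid only once in each sum rate constraint.

\begin{cor}[Multiple Access]\label{cor:mac}
For the $K$-user multiple access channel with gains $h_j$, the region $\CEH$ contains every $\mathbf R\ge0$ such that, for all nonempty $S$,
\[
\sum_{j\in S}R_j\le\frac12\log\Big(1+\sum_{j\in S}h_j^2\mu_j\Big)-\Gamma_K .
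\]
\end{cor}

This replaces the gap $2.85+K$ of \cite{ISO} by $\Gamma_K$. The next theorem shows that the growth of $\Gamma_K$ in Theorem~\ref{thm:main} is correct, including the factor $\frac12$.

\begin{thm}[No Constant Gap]\label{thm:converse}
Let $K\ge2$ transmitters send a common message to one receiver over $Y=\sum_jX_j+Z$. Let $\bar B_j=1$, and let all $E_j(t)$ be independent and uniform on $\{0,1\}$. The classical capacity is $C^\circ=\frac12\log(1+K^2/2)$, while the energy harvesting capacity satisfies
\[
C\le C^\circ-\tfrac12\log\log K+3 .
\]
\end{thm}

Theorem~\ref{thm:converse} is an asymptotic statement, as it improves on $C\le C^\circ$ only for $K>2^{64}$. We have not optimized the constants in either theorem.

Section~\ref{sec:policy} develops the energy control policy. Section~\ref{sec:capacity} proves the results above, and Section~\ref{sec:multihop} treats multi-hop networks.

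\section{An Online Policy for Sending Arbitrary Codewords}\label{sec:policy}

In this section we consider one node and drop its index. Let $q=\mu/\bar B\in(0,1]$ and $e_t=\min\{E(t),\bar B\}/\bar B$, so that $\E[e_t]=q$. We assume that the battery is full at $t=1$.

\subsection{Spending a Fraction of the Battery}

Given fractions $f_t\in[0,\frac12]$, define a virtual battery level by $\beta_1=1$ and
\begin{equation}\label{eq:virtual}
\beta_{t+1}=e_{t+1}+(1-e_{t+1})(1-f_t)\beta_t .
\end{equation}
For Bernoulli recharges and a constant fraction, $\beta_t$ decays geometrically and is reset by each arrival, as in \cite{DFO}. The convexity step in the next proof is a form of the observation in \cite{SO} that Bernoulli arrivals are the worst case.

\begin{lem}[Virtual Battery]\label{lem:virtual}
Every input with $X(t)^2\le f_t\beta_t\bar B$ for all $t$ is feasible. Suppose further that $(f_t)$ is independent of the arrivals and that, for some $\lambda>0$ and every interval $I$ of times,
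\begin{equation}\label{eq:cond}
\E\prod_{t\in I}(1-f_t)^{-\lambda}\le(1-q/2)^{-|I|}.
\end{equation}
Then $\E[\beta_t^{-\lambda}]\le2$ for all $t$.
\end{lem}

\begin{IEEEproof}
For $y,e\in[0,1]$ we have $\min\{y+e,1\}\ge e+(1-e)y$. By induction $B(t)\ge\beta_t\bar B$, which gives feasibility.

Let $M_t=\E[\beta_t^{-\lambda}\mid (f_s)_s]$. Since $y\mapsto y^{-\lambda}$ is convex, \eqref{eq:virtual} gives
\[
M_{t+1}\le q+(1-q)(1-f_t)^{-\lambda}M_t .
\]
Unroll this recursion from $M_1=1$, take expectations, and apply \eqref{eq:cond}. With $\rho=1-q/2$ we have $(1-q)/\rho\le\rho$, so
\[
\E[\beta_t^{-\lambda}]\le q\sum_{i=0}^{t-2}\rho^i+\rho^{t-1}=2-\rho^{t-1}\le2 .
\]
\end{IEEEproof}

\subsection{Deleting the Leading Digits}

Fix $\lambda\ge10$ and put
\begin{equation}\label{eq:param}
P=\frac{\mu}{12\lambda},\qquad \eta=2^{2-\lambda/2}.
\end{equation}
The node is given $v\in\mathbb R^n$ with $\|v\|^2\le n$. To remove the peaks of $v$, it forms $\xi=Uv$, where $U$ is a uniformly distributed orthogonal matrix independent of the arrivals. It uses the fractions
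\[
f_t=\min\Big\{\frac{q(1+\xi_t^2)}{6\lambda},\frac12\Big\}
\]
and transmits
\begin{equation}\label{eq:policy}
X(t)=\sqrt P\,(\xi_t-\Delta_t),
\end{equation}
where $\Delta_t$ is chosen as follows. Let $\ell_t$ be the least nonnegative integer with $4^{-\ell_t}\le2\beta_t$.
\begin{itemize}
\item If $\beta_t\ge\frac12$ and $\xi_t^2\le3\lambda$, then $\Delta_t=0$.
\item Otherwise, $\Delta_t$ is $\xi_t$ rounded toward zero to a multiple of $2^{-\ell_t}$.
\end{itemize}
Thus $\Delta_t$ is a dyadic rational, and it consists of the deleted digits.

\begin{lem}[Description Length]\label{lem:clip}
The policy \eqref{eq:policy} is feasible for every $U$ and every arrival sequence. There is a function $\Lambda$ on the dyadic rationals, depending only on $\lambda$, such that $\sum_d2^{-\Lambda(d)}\le1$ and, for all $t$,
\[
\E[\Lambda(\Delta_t)]\le\eta,\qquad \E[\Delta_t^2]\le\eta .
\]
Moreover, $\E[\Lambda(\Delta_t)^2]$ and $\E[\Delta_t^4]$ are bounded by a constant depending only on $\lambda$.
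\end{lem}

The proof is in the Appendix. None of these bounds depends on $\mu$, $\bar B$, $n$ or $v$.

To obtain a full battery, a node takes a \emph{pause}: it stays silent for $r$ slots, and the pause succeeds if the arrivals in those slots total at least $\bar B$. By Hoeffding's inequality, the probability of failure is exponentially small in $r$. After a failed pause, the node stays silent for the block that follows. Conditioning on success does not change the law of later arrivals.

\section{The Information Theoretic Capacity of Single-Hop Networks}\label{sec:capacity}

We begin with two lemmas that hold for all networks.

\begin{lem}[Outer Bound]\label{lem:outer}
$\CEH\subseteq\C(\boldsymbol\mu)$.
\end{lem}

\begin{IEEEproof}
Fix $\gamma>0$ and take a code of length $n$ with error probability $\epsilon_n$. For large $n$, with probability at least $\frac12$ we have $\sum_{t\le n}\min\{E_j(t),\bar B_j\}\le(1+\gamma)n\mu_j$ for all $j$. Some arrival sequence with this property has conditional error probability at most $2\epsilon_n$. Fix that sequence in the code and append $\lceil\gamma n\rceil$ silent slots. The result is a classical code with powers $\boldsymbol\mu$. Let $n\to\infty$ and then $\gamma\to0$.
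\end{IEEEproof}

A \emph{block strategy} is a transmission rule for $n_0$ slots that is feasible from empty batteries. Its data are independent finite-valued variables $W_i$, one for each message and known to the nodes that hold that message. Let $O_k$ denote everything known to node $k$ at the end of the block.

\begin{lem}[Outer Code]\label{lem:code}
Suppose a block strategy has $I(W_i;O_k)\ge n_0R_i$ whenever node $k$ requests message $i$. Then $\mathbf R\in\CEH$.
\end{lem}

\begin{IEEEproof}
The update in \eqref{eq:battery} is monotone in the battery level. The strategy can therefore be repeated, with fresh randomness and with each node acting as if it had started empty. The repetitions are uses of a memoryless channel from $(W_i)_i$ to $(O_k)_k$. For each message, draw a codebook with i.i.d.\ symbols distributed as $W_i$. Averaged over the other codebooks, the channel from $W_i$ to $O_k$ is memoryless. The point-to-point random coding theorem applies to each of the finitely many pairs $(i,k)$.
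\end{IEEEproof}

\subsection{Achievable Rates}

For a set $S$ of messages, write $W_S=(W_i)_{i\in S}$.

\begin{prop}[Conversion of a Block]\label{prop:block}
Consider a single-hop network and independent finite-valued data $W_i$. Let $x_j\in\mathbb R^n$ be a function of the data of transmitter $j$, with $\|x_j\|^2\le n\mu_j$. Let $Y_k^\circ=\sum_jh_{kj}x_j+Z_k$ be the classical outputs. There is a block strategy of length $n+\lceil\sqrt n\rceil$ such that, for every receiver $k$ and all disjoint $S,T$,
\begin{multline*}
I(W_S;O_k|W_T)\\
\ge(1-\alpha_n)\big[I(W_S;Y_k^\circ|W_T)-n\Gamma_K\big]-1 .
\end{multline*}
Here $\alpha_n\to0$, and $\alpha_n$ does not depend on the data or on the $x_j$.
\end{prop}

\begin{IEEEproof}
Take $\lambda=10+2\log K$ and $\kappa=12\lambda$. Then $K\eta=\frac18$ and $\frac12\log\kappa+\frac18\le\Gamma_K$. All transmitters pause for $\lceil\sqrt n\rceil$ slots. Transmitter $j$ then applies \eqref{eq:policy} to $v_j=x_j/\sqrt{\mu_j}$, and all use the same matrix $U$.

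Let $A$ be the event that all pauses succeed, and let $\alpha_n=1-\P(A)$. The indicator of $A$ has entropy at most one bit, so
\[
I(W_S;O_k|W_T)\ge\P(A)\,I(W_S;O_k|W_T,A)-1 .
\]
We condition on $A$ from now on.

By Lemma~\ref{lem:clip}, $\E\sum_{j,t}\Lambda(\Delta_{j,t})\le n/8$. Fix a value $u$ of $U$ for which this still holds, and use it in the strategy. Since $\sum_d2^{-\Lambda(d)}\le1$, the array $\Delta=(\Delta_{j,t})$ has entropy $H(\Delta)\le n/8$.

Let $V=\sum_jh_{kj}x_j$. From its output $Y_k$ after the pause and from $\Delta$, receiver $k$ could compute
\[
\sqrt\kappa\,u^{\mathsf T}\Big(Y_k+\sum_jh_{kj}\sqrt{\mu_j/\kappa}\,\Delta_j\Big)=V+\sqrt\kappa\,Z,
\]
where $Z=u^{\mathsf T}Z_k$ is standard Gaussian and independent of the data. Hence
\begin{align*}
I(W_S;Y_k|W_T)&\ge I(W_S;Y_k,\Delta|W_T)-H(\Delta)\\
&\ge I(W_S;V+\sqrt\kappa Z|W_T)-n/8 .
\end{align*}

It remains to bound the cost of the stronger noise. Adding independent noise increases differential entropy, so
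\[
h(V+\sqrt\kappa Z|W_T)\ge h(V+Z|W_T).
\]
By data processing, $I(V;V+\sqrt\kappa Z|W_{S\cup T})\le I(V;V+Z|W_{S\cup T})$. Equivalently,
\[
h(V+\sqrt\kappa Z|W_{S\cup T})\le h(V+Z|W_{S\cup T})+\tfrac n2\log\kappa .
\]
Subtracting the last two displays gives
\[
I(W_S;V+\sqrt\kappa Z|W_T)\ge I(W_S;Y_k^\circ|W_T)-\tfrac n2\log\kappa ,
\]
which completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The outer bound is Lemma~\ref{lem:outer}. For the inner bound, take classical codes of rate $\mathbf R$ with error probability $\epsilon_n\to0$, and use their messages as the data. If receiver $k$ requests message $i$, Fano's inequality gives $I(W_i;Y_k^\circ)\ge(1-\epsilon_n)nR_i-1$. Apply Proposition~\ref{prop:block} with $S=\{i\}$ and $T=\emptyset$, then apply Lemma~\ref{lem:code}, and let $n\to\infty$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:mac}]
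Fix $\gamma>0$. By quantizing Gaussians, choose independent finite-valued scalar inputs with powers strictly below $\mu_j$ such that, for all nonempty $S$, the classical channel has
\[
I(X_S;Y|X_{S^c})\ge\frac12\log\Big(1+\sum_{j\in S}h_j^2\mu_j\Big)-\gamma .
\]
Let $W_j$ consist of $n$ i.i.d.\ copies of $X_j$. Put $x_j=W_j$ if $\|W_j\|^2\le n\mu_j$, and $x_j=0$ otherwise. The second case has vanishing probability, so it changes the mutual informations by $o(n)$. Apply Proposition~\ref{prop:block} with $T=S^c$. As in Lemma~\ref{lem:code}, repetitions of the block form a memoryless multiple access channel, and its coding theorem \cite{EK} gives the claim as $n\to\infty$ and $\gamma\to0$.
\end{IEEEproof}

\subsection{The Cost of Beamforming}

The intuition for Theorem~\ref{thm:converse} is as follows. A transmitter that spends energy $1/L$ per slot empties its battery during a run of $L$ slots with no arrivals, and such a run has probability $2^{-L}$. If $L$ is much smaller than $\log K$, then many transmitters are in such a run at any time. Their number is random and acts as strong noise at the receiver. Avoiding this noise requires $L$ of order $\log K$, which divides the beamforming gain by $\log K$.

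The proof in the Appendix applies to all codes and has three steps.
\begin{itemize}
\item For each message, we cut time into short intervals according to the energy of the mean transmitted signal.
\item We show that each interval in which this energy is large adds $\Omega(\log K)$ bits to the conditional entropy of the output.
\item We balance this loss against the received power.
\end{itemize}

\section{Generalization to Multi-Hop Networks}\label{sec:multihop}

In a multi-hop network, a relay needs its classical output before it can choose its next input. It is then not enough to subtract the entropy of the deleted digits at the end. We deliver the digits instead, in short dedicated time windows.

\begin{thm}[Arbitrary Networks]\label{thm:multihop}
For every network with $N$ nodes and every $\epsilon\in(0,1)$,
\[
(1-\epsilon)\,\C\Big(\frac{\boldsymbol\mu}{150\log(9N/\epsilon)}\Big)\subseteq\CEH\subseteq\C(\boldsymbol\mu).
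\]
\end{thm}

The proof is in the Appendix. Over a strong link, the digits are sent exactly. A weak link cannot carry them, but their effect on that link is also weak. There the receiver is sent a noisy version, at a rate proportional to the SNR of the link. Both cases use the following bound, whose constant is unimportant.

\begin{lem}[A Single Link]\label{lem:link}
A point-to-point energy harvesting channel with gain $h$ and $s=h^2\mu$ has capacity at least $\min\{1,s\}/100$.
\end{lem}

\begin{IEEEproof}
After a successful pause, use $f_t=q/2$ and send $\sigma_t\sqrt{\mu\beta_t/2}$, where the $\sigma_t$ are i.i.d.\ uniform signs. Lemma~\ref{lem:virtual} with $\lambda=1$ gives $\P(\beta_t\ge\frac14)\ge\frac12$. The standard normal distribution function satisfies $\Phi(a)-\frac12\ge\frac13\min\{a,1\}$ for $a\ge0$. So a hard decision on $\sigma_t$ errs with probability $p_t\le\frac12-\frac16\min\{1,\sqrt{s/8}\}$. By Fano's and Pinsker's inequalities,
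\[
I(\sigma_t;Y(t))\ge2(\log e)\big(\tfrac12-p_t\big)^2\ge\min\{1,s\}/100 .
\]
The signs are independent, so $I(\sigma^n;Y^n)\ge\sum_tI(\sigma_t;Y(t))$. Account for the pause as in Proposition~\ref{prop:block}, and apply Lemma~\ref{lem:code}.
\end{IEEEproof}

Theorem~\ref{thm:multihop} is useful at both ends of the SNR range. A classical code can be run for a fraction $1/\kappa$ of the time, so $\C(\boldsymbol\mu/\kappa)\supseteq\C(\boldsymbol\mu)/\kappa$ for $\kappa\ge1$. Taking $\epsilon=\frac12$ gives
\[
\frac{\C(\boldsymbol\mu)}{300\log(18N)}\subseteq\CEH\subseteq\C(\boldsymbol\mu)
\]
at every SNR. If instead all arrivals and batteries are scaled by a factor that tends to infinity, a fixed power margin is negligible. Letting $\epsilon\to0$ then shows that the two models have the same degrees of freedom region.

The order of the power margin is optimal for $1/N\le\epsilon\le1/\log N$. Indeed, take the network of Theorem~\ref{thm:converse}, with $N=K+1$, and suppose that a margin $\kappa\ge1$ suffices. The classical capacity at powers $\boldsymbol\mu/\kappa$ lies between $C^\circ-\frac12\log\kappa$ and $\log K$. Therefore
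\[
C^\circ-\tfrac12\log\kappa-1\le C^\circ-\tfrac12\log\log K+3,
\]
which gives $\kappa\ge(\log K)/256$.

Two questions remain open. We do not know whether general multi-hop networks admit an additive gap that depends only on $N$. We also do not know whether the gap in Theorem~\ref{thm:main} can be made independent of $K$ when no message is shared between transmitters.

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:clip}]

\emph{Step One: feasibility.} Since $q\le1$,
\[
f_t\beta_t\bar B/P\ge\beta_t\min\{2(1+\xi_t^2),6\lambda\}.
\]
If $\beta_t\ge\frac12$ and $\xi_t^2\le3\lambda$, the right side is at least $\xi_t^2$. Otherwise it is at least $2\beta_t\ge4^{-\ell_t}\ge(\xi_t-\Delta_t)^2$. In both cases $X(t)^2\le f_t\beta_t\bar B$, so Lemma~\ref{lem:virtual} gives feasibility.

\emph{Step Two: the battery is rarely low.} Write $\xi=\|v\|\omega$, with $\omega$ uniform on the unit sphere. Let $g$ be a standard Gaussian vector with direction $\omega$ and independent length. Then $\xi_t^2\le n\omega_t^2=\E[g_t^2|\omega]$. By Jensen's inequality, for every increasing convex $\psi$ and every index set $I$,
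\begin{equation}\label{eq:dom}
\E\,\psi\Big(\sum_{t\in I}\xi_t^2\Big)\le\E\,\psi\Big(\sum_{t\in I}g_t^2\Big).
\end{equation}
In particular, $\E\xi_t^2\le1$, $\E\xi_t^4\le3$ and $\E e^{\xi_t^2/4}\le\sqrt2$.

For $f\in[0,\frac12]$ we have $1-f\ge4^{-f}$. As $(\ln4)/6<\frac14$, it follows that $(1-f_t)^{-\lambda}\le e^{q(1+\xi_t^2)/4}$. By \eqref{eq:dom},
\begin{align*}
\E\prod_{t\in I}(1-f_t)^{-\lambda}&\le\big[e^{q/4}(1-q/2)^{-1/2}\big]^{|I|}\\
&\le(1-q/2)^{-|I|},
\end{align*}
where we used $e^{-q/2}\ge1-q/2$. Lemma~\ref{lem:virtual} now gives $\E\beta_t^{-\lambda}\le2$.

Let $\delta=2^{2-\lambda}$, so that $\eta=2\sqrt\delta$. Let $F_t$ be the event that $\beta_t<\frac12$ or $\xi_t^2>3\lambda$. By Markov's inequality,
\[
\P(F_t)\le2\cdot2^{-\lambda}+\sqrt2\,e^{-3\lambda/4}\le\delta .
\]
Similarly, for $i\ge1$,
\begin{equation}\label{eq:elltail}
\P(\ell_t\ge i)=\P(\beta_t<2^{1-2i})\le2\cdot2^{-\lambda(2i-1)},
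\end{equation}
and summing over $i$ gives $\E\ell_t\le\delta$.

\emph{Step Three: the description length.} For a dyadic rational $d$, let $\ell(d)$ be the least $\ell\ge0$ such that $2^\ell d$ is an integer. Define $\Lambda(0)=-\log(1-\delta)$ and
\[
\Lambda(d)=\log(1/\delta)+3+2\ell(d)+|d|,\qquad d\ne0 .
\]
Since $\sum_{k\in\mathbb Z}2^{-|k|/2^\ell}\le2^{\ell+2}$, we have
\[
\sum_{d\ne0}2^{-\Lambda(d)}\le\delta\sum_{\ell\ge0}2^{-\ell-1}=\delta .
\]
Thus $\sum_d2^{-\Lambda(d)}\le1$.

By construction, $\ell(\Delta_t)\le\ell_t$ and $|\Delta_t|\le|\xi_t|\mathbf 1_{F_t}$. Also $\Lambda(0)\le2\delta$. Hence
\begin{equation}\label{eq:len}
\Lambda(\Delta_t)\le2\delta+(\lambda+1+|\xi_t|)\mathbf 1_{F_t}+2\ell_t .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\E\Lambda(\Delta_t)\le(\lambda+5)\delta+\sqrt\delta\le2\sqrt\delta ,
\]
because $(\lambda+5)2^{1-\lambda/2}\le1$ for $\lambda\ge10$. In the same way, $\E\Delta_t^2\le\sqrt{3\delta}\le\eta$. The remaining moment bounds follow from \eqref{eq:elltail}, \eqref{eq:len} and $\E\xi_t^4\le3$.
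\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Here $\mu_j=\frac12$. The classical sum signal has power at most $K^2/2$, with equality when all transmitters send the same codeword. This gives $C^\circ$. For $K<2^{64}$, the theorem follows from Lemma~\ref{lem:outer}. We therefore assume $K\ge2^{64}$ and put $L=\lfloor\frac14\log K\rfloor$, so that $L\ge16$ and $L\ge\frac15\log K$.

Take any deterministic code of length $n$ with message $W$. Given $W=w$, the inputs of transmitter $j$ depend only on its own arrivals. The transmitters are therefore conditionally independent. Also $|X_j(t)|\le1$.

\emph{Step One: a partition of time.} Fix $w$, and define the mean signal
\[
\bar x_t=\frac1K\sum_j\E[X_j(t)|W=w]\in[-1,1].
\]
Cut $\{1,\dots,n\}$ into intervals from left to right. Close the current interval $I$ as soon as $\sum_{t\in I}\bar x_t^2\ge4$, or $|I|=L$, or time runs out. Call $I$ \emph{heavy} if $\sum_{t\in I}\bar x_t^2\ge4$, and let $n_H(w)$ be the number of heavy intervals. A heavy interval has $\sum_{t\in I}\bar x_t^2<5$, and there are at most $n/L+1$ other intervals. So
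\[
\sum_t\bar x_t^2\le5n_H(w)+4(n/L+1).
\]
Given $W$, the variance of $\sum_jX_j(t)$ is at most $K$. With $\theta=\E[n_H(W)]/n$, the Gaussian bound on entropy gives
\begin{multline}\label{eq:hY}
h(Y^n)-h(Z^n)\\
\le\frac n2\log\Big(1+K+K^2\Big(5\theta+\frac4L+\frac4n\Big)\Big).
\end{multline}

\emph{Step Two: each heavy interval adds $L/2$ bits.} Throughout this step we condition on $W=w$. For an interval $I$, let $E_{<I}$ and $E_I$ denote the arrivals of all transmitters before $I$ and during $I$. Given $E_{<I}$, the outputs $Y_I$ are independent of the earlier outputs. The chain rule therefore gives
\begin{align}
h(Y^n)-h(Z^n)&\ge\sum_I\big[h(Y_I|E_{<I})-h(Z_I)\big]\nonumber\\
&=\sum_II(E_I;Y_I|E_{<I}).\label{eq:chain}
\end{align}

Fix a heavy interval $I$. Let $u$ be the unit vector in the direction of $(\bar x_t)_{t\in I}$, and let $\zeta_j=\sum_{t\in I}u_tX_j(t)$. Then $|\zeta_j|\le\sqrt L$ and $\sum_j\E\zeta_j\ge2K$. Projecting $Y_I$ onto $u$ gives $\sum_j\zeta_j+Z'$, with $Z'$ standard normal and independent of the arrivals.

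Let $\nu_j=\E[\zeta_j|E_{<I}]$ and $\bar\nu=\frac1K\sum_j\nu_j$. The $\nu_j$ are independent and bounded by $\sqrt L$, and $\E\bar\nu\ge2$. By Chebyshev's inequality, $\bar\nu\ge\frac32$ with probability at least $1-4L/K$. Condition on a value of $E_{<I}$ for which this holds. The $\zeta_j$ remain independent.

With probability at least $2^{-L}$, transmitter $j$ harvests nothing during $I$. It then spends at most one unit of energy in $I$, so $\zeta_j\le1$. Hence $\operatorname{Var}\zeta_j\ge2^{-L}((\nu_j-1)^+)^2$. By convexity, the total variance satisfies
\[
\sigma^2:=\sum_j\operatorname{Var}\zeta_j\ge2^{-L}K/4 .
\]

We use the Berry--Esseen theorem for independent summands, whose constant is less than one \cite{Shev}. It states that the distribution function of $\sum_j(\zeta_j-\nu_j)/\sigma$ differs from $\Phi$ by at most $\sigma^{-3}\sum_j\E|\zeta_j-\nu_j|^3$. This quantity is at most $2\sqrt L/\sigma$. Every half-open interval of unit length thus contains $\sum_j\zeta_j$ with probability at most
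\[
\frac1{\sqrt{2\pi}\,\sigma}+\frac{4\sqrt L}{\sigma}\le\frac{5\sqrt L}{\sigma}.
\]
The standard normal density $\varphi$ satisfies $2\sum_{i\ge0}\varphi(i)\le1+2\varphi(0)<1.8$. So the density of $\sum_j\zeta_j+Z'$ is at most $9\sqrt L/\sigma$ everywhere. It follows that
\begin{align*}
h\Big(\sum_j\zeta_j+Z'\Big)&-h(Z')\ge\log\frac{\sigma}{9\sqrt L}-\frac12\log(2\pi e)\\
&\ge\tfrac12(\log K-L-\log L)-6.22\\
&\ge L-6.22 ,
\end{align*}
where the last step uses $\log K\ge4L$ and $\log L\le L$.

For the other values of $E_{<I}$, the left side is nonnegative. By data processing and $L\ge16$,
\[
I(E_I;Y_I|E_{<I})\ge(1-4L/K)(L-6.22)\ge L/2 .
\]
Substituting into \eqref{eq:chain} and averaging over $w$ gives
\begin{equation}\label{eq:hYW}
h(Y^n|W)-h(Z^n)\ge n\theta L/2 .
\end{equation}

\emph{Step Three: balancing the two bounds.} Subtract \eqref{eq:hYW} from \eqref{eq:hY}. Put $y=\theta L$ and use $1+K\le K^2/L$. By Fano's inequality, letting $n\to\infty$,
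\[
C\le\frac12\log\frac{5K^2}{L}+\sup_{y\ge0}\Big\{\frac12\log(1+y)-\frac y2\Big\}.
\]
The supremum is less than $0.05$. Since $L\ge\frac15\log K$ and $\frac12\log K^2\le C^\circ+\frac12$, we obtain
\[
C\le C^\circ-\tfrac12\log\log K+\log5+0.55 .
\]
Finally, $\log5+0.55<3$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:multihop}]
The outer bound is Lemma~\ref{lem:outer}. For the inner bound, let $\lambda=6\log(9N/\epsilon)$. With $\eta$ and $P_j=\mu_j/(12\lambda)$ as in \eqref{eq:param}, we have $150N^3\eta\le\epsilon$. Fix a classical code with length $n$, rates $\mathbf R$, powers $\boldsymbol\mu/(25\lambda)$ and error probability $\epsilon_n$. Fix also an integer $G$. Below, $c$ is an integer tending to infinity, $m=nc^2$, and $o(1)$ refers to this limit.

\emph{Step One: a pipeline.} We run $G$ generations of the code, each consisting of $c^2$ copies with independent messages. Generation $g$ performs its step $t$ in round $g+t-1$, so there are $G+n-1$ rounds. In each round a node has $m$ symbols to send, after padding with zeros when fewer than $n$ generations are active. All nodes group these symbols in the same way into $c$ packets of length $nc$. Each packet contains $c$ symbols from each active generation.

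For a packet $x_j$ of node $j$, put $v_j=x_j\sqrt{24\lambda/\mu_j}$. Call the packet \emph{admissible} if $\|v_j\|^2\le nc$.

Consider the \emph{ideal execution}, in which each copy runs on its own classical network. There, $\|v_j\|^2$ is a sum of $nc$ independent terms in $[0,n]$. Each step of the code occurs at most $c$ times in a packet, so the mean of this sum is at most $\frac{24}{25}nc$. By Hoeffding's inequality, a packet is inadmissible with probability at most $e^{-2c/(625n)}$. Hence all packets are admissible with probability $1-o(1)$.

We now simulate one round with admissible packets. All estimates are conditional on the earlier rounds and uniform in them. A node that has an inadmissible packet, or meets one of the failures below, stays silent in the affected slots. The energy constraints therefore always hold.

\emph{Step Two: sending the packets.} For each packet, all nodes pause for $\lceil\sqrt c\rceil$ slots. They then apply \eqref{eq:policy} to their vectors $v_j$, with a fresh shared matrix $U$. All pauses succeed with probability $1-o(1)$, and we condition on this event. Node $k$ receives
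\begin{equation}\label{eq:rx}
\sqrt2\,U\sum_jh_{kj}x_j-\sum_jh_{kj}\sqrt{P_j}\,\Delta_j+Z_k .
\end{equation}

From now on, let $\Delta_j\in\mathbb R^m$ collect the deleted digits of the whole round. Its $c$ packets are independent. By Lemma~\ref{lem:clip} and Chebyshev's inequality, with probability $1-O(1/c)$ every node has
\begin{equation}\label{eq:good}
\sum_t\Lambda(\Delta_{j,t})\le2\eta m,\qquad\|\Delta_j\|^2\le2\eta m .
\end{equation}

\emph{Step Three: sending the corrections.} Each ordered pair $(j,k)$ with $h_{kj}\ne0$ gets a window of $\lceil150N\eta m\rceil$ slots, in which only node $j$ transmits. Put
\[
s=h_{kj}^2\mu_j,\qquad b=N\eta m\min\{1,s\}.
\]
By Lemma~\ref{lem:link} and expurgation, the window carries one of $\lfloor2^b\rfloor$ indices with maximal error probability $o(1)$. The aim is to give node $k$ the vector $a=h_{kj}\sqrt{P_j}\Delta_j$, possibly with added Gaussian noise.

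Suppose $s\ge1$. Since $\sum_d2^{-\Lambda(d)}\le1$, at most $2^{2\eta m}\le2^b$ sequences satisfy \eqref{eq:good}. Node $j$ sends the index of $\Delta_j$, and node $k$ learns $a$ exactly.

Suppose $s<1$. Let $Q_a=\mathcal N(a,I_m/N)$ and $r=dQ_a/dQ_0$. Under $Q_a$, the variable $\log r$ has mean $D=\frac N2\|a\|^2\log e$ and variance $2D\log e$. By \eqref{eq:good}, $D\le b(\log e)/(12\lambda)\le b/4$. Chebyshev's inequality gives
\[
\tau:=Q_a(r>2^{b/2})\le12/b=o(1).
\]
The two nodes share $\lfloor2^b\rfloor$ fresh independent samples from $Q_0$. Node $j$ accepts each sample $y$ independently with probability $\min\{1,2^{-b/2}r(y)\}$, and sends the index of the first accepted sample.

Each sample is accepted with probability at least $2^{-b/2}(1-\tau)$, so some sample is accepted with probability $1-o(1)$. The accepted sample has density proportional to $\min\{r,2^{b/2}\}$ with respect to $Q_0$, and the normalizing constant is at most one. Its law is therefore within $\tau$ of $Q_a$ in total variation. Up to an error $o(1)$ in total variation, node $k$ obtains $a$ plus independent $\mathcal N(0,I_m/N)$ noise.

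Node $k$ adds these vectors, for all $j$, to \eqref{eq:rx}. This cancels the terms $\Delta_j$ and adds Gaussian noise of variance less than one per coordinate. The node adds private noise to make the added variance exactly one, and multiplies each packet by $U^{\mathsf T}/\sqrt2$. The result is $\sum_jh_{kj}x_j$ plus standard Gaussian noise. This noise is independent of the inputs and independent across nodes. The outputs of the round are thus within $o(1)$ of the classical ones in total variation.

\emph{Step Four: the rate.} The number of rounds does not depend on $c$. The real and ideal executions can therefore be coupled, round by round, so that they agree with probability $1-o(1)$. Each copy of the code is then decoded with error probability at most $\epsilon_n+o(1)$.

View the whole procedure as a block strategy, in which $W_i$ is the list of the $Gc^2$ independent instances of message $i$. If node $k$ requests message $i$, then independence and Fano's inequality give
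\[
I(W_i;O_k)\ge Gc^2\big[(1-\epsilon_n-o(1))nR_i-1\big].
\]
A round lasts at most
\[
m+c\lceil\sqrt c\rceil+N^2\lceil150N\eta m\rceil\le(1+\epsilon+o(1))\,nc^2
\]
slots, and there are $G+n-1$ rounds. Apply Lemma~\ref{lem:code}, and let $c$, then $G$, then $n$ tend to infinity. This shows that $\mathbf R/(1+\epsilon)\in\CEH$ for every $\mathbf R\in\C(\boldsymbol\mu/(25\lambda))$. Since $1/(1+\epsilon)\ge1-\epsilon$ and $25\lambda=150\log(9N/\epsilon)$, the theorem follows.
\end{IEEEproof}

\end{document}
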